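\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\num}[1]{\par\medskip\noindent{\bf (#1)}\ }
\newcommand{\prf}{\par\medskip{\em Proof.}\ }
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Aff}{\mathbb A}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\OO}{\mathscr O}
\newcommand{\HH}{\mathscr H}
\newcommand{\UU}{\mathcal U}
\newcommand{\rd}{\mathsf r}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Frac}{\operatorname{Frac}}
\renewcommand{\phi}{\varphi}
\title{Affinoid spaces, skeleta, Noether normalization\\ and stable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small\noindent{\bf Abstract.} Let $X$ be an affinoid space over a complete non-Archimedean field $k$. By a theorem of Ducros, if $\dim X\le n$, a finite union of preimages of the standard skeleton under morphisms $X\to\GG^n$ has a canonical piecewise-linear structure. We extend this theorem to spaces of any dimension, by taking the Shilov boundaries of the fibres, and to morphisms with values in $\Aff^n$. The resulting set $\Sigma$ has finitely many cells, even near the zeros of the functions involved. We also prove the following.

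$\bullet$ The tropical functions on $\Sigma$ are finitely generated, for all choices of the data, if and only if $k$ is stable.

$\bullet$ In the strictly affinoid case, $\Sigma$ lies in the preimage of the closed standard skeleton under a single {\em finite} morphism to a polydisc.

$\bullet$ Every accessible skeleton is classical. This answers a question of Ducros and Thuillier, who expected the opposite.}

\section*{Introduction}

The Gauss norms form a closed subset $S_n\simeq\RR_{>0}^n$ of the analytic torus $\GG^n$. Three theorems describe the subsets of Berkovich spaces obtained from it.

\begin{itemize}
\item[A)] {\em Inverse images.} Let $\dim X\le n$ and let $\phi_1,\dots,\phi_m$ be morphisms $X\to\GG^n$. Ducros proved that $\bigcup\phi_j^{-1}(S_n)$ is a skeleton, that is, inherits a piecewise-linear structure from the analytic structure of $X$. For compact $X$, it stabilizes after a finite separable extension of $k$ (\cite{D}, Th.~5.1).

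\item[B)] {\em Tropical functions.} Suppose that $X$ and the $\phi_j$ are algebraic and that $k$ is algebraically closed. Ducros, Hrushovski, Loeser and Ye proved that the norms of rational functions on this skeleton form a finitely generated lattice-ordered group over the constants \cite{DHLY}. An example of Temkin, given there, shows that this fails for some fields $k$.

\item[C)] {\em Direct images.} Ducros and Thuillier \cite{DT} call {\em classical} the skeleta glued from pieces of those of A), taken in closed subspaces of analytic domains. They prove that the image of a classical skeleton under a morphism which is proper on it is a skeleton, and call {\em accessible} the skeleta glued from such images. They ask whether these images are classical, and lean towards a negative answer. They also describe as work in progress a theory in which the functions are allowed to vanish.
\end{itemize}

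\noindent{\bf The content of this article.} We remove from A) the hypothesis on the dimension and the invertibility of the functions. In this generality we determine the fields over which the analytic counterpart of B) holds. We then answer the question raised in C).

\subsection*{Vocabulary and conventions}

We fix a complete non-Archimedean field $k$ and a subgroup $\Gamma$ of $\RR_{>0}$ with $\Gamma|k^*|\ne\{1\}$. We put $\Delta=\sqrt{\Gamma|k^*|}$. Analytic spaces and domains are Hausdorff and $\Gamma$-strict (\cite{D}, \S0), and $\DD^n$ is the closed unit polydisc.

A subset of $\RR_{\ge0}^N$ is {\em definable} if it is a finite Boolean combination of sets $\{at^I\le bt^J\}$ with $a,b\in\Delta\cup\{0\}$. A valued field is {\em stable} if none of its finite extensions has defect. A complete field is stable if it is discretely valued, algebraically closed, or of residue characteristic zero.

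For $r\in\RR_{\ge0}^n$, let $\eta_r$ be the seminorm $\sum a_IT^I\mapsto\max|a_I|r^I$. These points form the closure $\overline S_n$ of $S_n$ in $\Aff^n$. We write $\Sh(W)$ for the Shilov boundary of an affinoid space $W$. If $X$ is affinoid and $\phi:X\to\Aff^n$ is a morphism, we put
\[\Sh(\phi)=\bigcup_{y\in\overline S_n}\Sh(\phi^{-1}(y)).\]
When these fibres are zero-dimensional, $\Sh(\phi)$ is just $\phi^{-1}(\overline S_n)$.

\subsection*{Inverse images of the closed standard skeleton}

\noindent{\bf Theorem 4.3.} {\em Let $X$ be a $k$-affinoid space, let $\phi_j:X\to\Aff^{n_j}$ $(1\le j\le m)$ be arbitrary morphisms, and put $\Sigma=\bigcup\Sh(\phi_j)$.

1) There is a finite family $g$ of functions on $X$ such that $|g|$ identifies the closure $\overline\Sigma$ with a compact definable subset of some $\RR_{\ge0}^N$, and $\Sigma$ with a definable subset. For every affinoid domain $V$ and every $h\in\OO(V)$, the set $\Sigma\cap V$ and the function $|h|$ on it are definable. Each map $\Sh(\phi_j)\to\overline S_{n_j}$ is definable and has finite fibres.

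2) For a complete extension $F$ of $k$, put $\Sigma_F=\bigcup\Sh(\phi_{j,F})$. The map $\Sigma_F\to\Sigma$ is a proper surjection with finite fibres. There is a finite separable extension $F_0$ of $k$ such that $\Sigma_F\to\Sigma_{F_0}$ is a homeomorphism for all complete $F\supset F_0$.

3) If $|k^*|\neq\{1\}$ and $X$ is strictly affinoid of dimension $d$, there is a finite morphism $\pi:X\to\DD^d$ with $\overline\Sigma\subset\pi^{-1}(\overline S_d)$.

4) The points of $\Sigma$ have only finitely many Zariski closures. Let $Z$ be one of them, and let $\Sigma_Z$ be the set of points of $\Sigma$ with closure $Z$. If $k$ is stable, there is a finite family $g$ of non-zero functions on $Z_{\rm red}$ such that, for every non-zero function $h$ on $Z_{\rm red}$, one has on $\Sigma_Z$
\[|h|=\frac{\max_I\gamma_I|g|^I}{\max_J\gamma'_J|g|^J}\tag{$*$}\]
for some finite families $(\gamma_I)$, $(\gamma'_J)$ in $\Gamma|k^*|$, the exponents being integers.

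5) If $k$ is not stable, the conclusion of 4) fails for some strictly affinoid curve, with $m=n_1=1$.}

\medskip
Some comments are in order.

$\bullet$ Statement A) is the special case of 1) and 2) in which $\dim X\le n$ and the $\phi_j$ take values in $\GG^n$; see (4.4). Shilov boundaries of the fibres of a tropicalization map were studied in \cite{GRW}.

$\bullet$ Off the zeros of its coordinates, $\phi_j$ falls under A) when $\dim X\le n_j$. But this locus is not compact, so A) gives only a locally finite complex there. The finiteness in 1) is the new point. Algebraization by density is not available for it, since no approximation is uniform near the zeros.

$\bullet$ Assertion 4) gives $\Sigma_Z$ an integral structure of finite type, whereas A) concerns rational slopes. Assertion 5) is obtained by running Temkin's example over an arbitrary non-stable field.

\medskip
The proof starts with 3), a refinement of Noether normalization (Theorem 1.4). It reduces everything to a finite extension of $\Frac k\{T_1,\dots,T_d\}$. We then deduce from Kuhlmann's stability theorem that this field is stable for every monomial valuation, of any rank, when $k$ is stable (Proposition 2.4). Finiteness follows by an ultrafilter argument, which is not effective. The use of Kuhlmann's theorem, of coarsenings and of two-point interpolation to prove 4) is inspired by \cite{DHLY}.

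\subsection*{Direct images}

\noindent{\bf Theorem 5.3.} {\em Let $\psi:Y\to X$ be a morphism of $k$-analytic spaces and let $\Sigma$ be a classical skeleton of $Y$ on which $\psi$ is topologically proper. Then $\psi(\Sigma)$ is a classical skeleton. In particular, every accessible skeleton is classical.}

\medskip
The proof uses no flattening by blow-ups. It rests on a constant rank theorem at Abhyankar points (Proposition 5.2). For the sets of Theorem 4.3, we show that the image of a compact one is a finite simplicial complex (5.4). Two examples mark the limits of these results. Norms of analytic functions need not describe that complex, even locally (5.5). And for general skeleta, neither unions nor images are skeleta (5.6).

\setcounter{section}{-1}
\section{Reminders, notation, preliminaries}

\subsection*{Valued fields}

\num{0.1} Valuations have arbitrary rank and are written multiplicatively. Temkin's graded residue field of a valued field $K$ (\cite{D}, 0.10) is an integral domain. We denote its ordinary field of fractions by $\rd(K)$, and the reduction of $a\in K^*$ by $\tilde a$. For a point $x$ of an analytic space we put $\rd(x)=\rd(\HH(x))$. Thus $d_k(x)$ is the transcendence degree of $\rd(x)$ over $\rd(k)$.

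A family $a$ of non-zero elements of an extension of $K$ is {\em Gauss over $K$} if $|\sum c_Ia^I|=\max|c_I||a|^I$ for all polynomials over $K$. This means that the $\tilde a_i$ are algebraically independent over $\rd(K)$, and it implies $\rd(K(a))=\rd(K)(\tilde a)$ (\cite{D}, 0.12 and 0.13). A Gauss family stays Gauss when the valuation is coarsened. For a morphism $f$ to $\Aff^d$, the set $f^{-1}(S_d)$ consists of the points at which $f$ is Gauss over $k$.

If $a\ne0$ is a root of a non-zero polynomial, then $\tilde a$ is algebraic over the field generated by the reductions of the non-zero coefficients: keep the dominant terms of the equation.

\num{0.2} Let $L/K$ be finite and let $w$ extend the valuation of $K$ to $L$. The graded residue field of $(L,w)$ is free over that of $K$, of rank the product of the ramification index and the residue degree. This rank is therefore $[\rd(L,w):\rd(K)]$. If the reductions of $e_1,\dots,e_s$ form a basis of $\rd(L,w)$ over $\rd(K)$, then $w(L^*)=\bigcup w(e_i)w(K^*)$. One has
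\[\sum_w[\rd(L,w):\rd(K)]\le[L:K],\]
and $K$ is stable when equality holds for all $L$. We use three known facts.

\begin{itemize}
\item[S1)] If $K$ is stable and $a$ is a finite Gauss family over $K$, then $K(a)$ is stable (\cite{K}, Th.~1.1).
\item[S2)] Let $w$ be a coarsening of $v$. Then $(K,v)$ is stable if and only if $(K,w)$ is stable and the residue field of $w$ is stable for the valuation induced by $v$ (\cite{K}, \S2).
\item[S3)] A real-valued field is stable if and only if its completion is stable and separable over it (\cite{BGR}, 3.5 and 3.6.2).
\end{itemize}

\num{0.3} {\bf Lemma.} {\em Let $K\subset K'$ be valued fields, with $K$ stable and $\rd(K')$ regular over $\rd(K)$. Let $L/K$ be finite. Consider the pairs $(L',w')$, where $L'$ is a residue field of $L\otimes_KK'$ and $w'$ extends the valuation of $K'$. Restriction to $L$ is a bijection from these pairs onto the extensions $w$ of the valuation of $K$, and $\rd(L',w')=\rd(L,w)\otimes_{\rd(K)}\rd(K')$.}

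\prf Every $w$ comes from a pair: embed $L$ suitably in a valued algebraic closure of $K'$. By regularity, $\rd(L',w')$ contains the field $\rd(L,w)\otimes_{\rd(K)}\rd(K')$. Over all $w$, the degrees of these tensor products add up to $[L:K]$. Over all pairs, the degrees of the $\rd(L',w')$ add up to at most $[L:K]$. The lemma follows.~$\Box$

\subsection*{Ultrafilters}

\num{0.4} Let $(v_s)_{s\in S}$ be valuations on a field $K$ and let $\UU$ be an ultrafilter on $S$. The ultrapower $K^\UU$ carries the ultraproduct valuation $v^\UU$. Its restriction to $K$ is the {\em limit} of the $v_s$. Termwise reduction defines an embedding
\[\rd(K^\UU)\hookrightarrow\prod\rd(K,v_s)/\UU .\]
Recall that an ultrapower of a field is a regular extension of it. Recall also that if every ultrafilter on $S$ contains a member of a given family of subsets, then finitely many members cover $S$.

\num{0.5} {\bf Lemma.} {\em Let $S$ be a set of absolute values on a field $L$, extending that of $k$, and let $f\in L^d$ be Gauss over $k$ for all of them. Let $w$ be their limit along an ultrafilter. Assume that $\rd(L,w)$ has transcendence degree at most $d$ over $\rd(k)$. Then a family which is Gauss over $k$ for $w$ is Gauss over $k$ for almost all elements of $S$.}

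\prf The family $f$ is Gauss for $w$, so the transcendence degree is $d$. Complete the given family to a Gauss family $h$ of length $d$. Each $\tilde f_i$ satisfies a non-trivial equation over $\rd(k)[\tilde h]$. By (0.4), these equations hold and are non-trivial at almost every point. At such a point $\rd(k)(\tilde h)$ has transcendence degree $d$.~$\Box$

\subsection*{Analytic geometry}

\num{0.6} The dimension of $X$ is the maximum of the $d_k(x)$. If $X$ is affinoid and $d_k(x)=\dim X$, then $x$ lies on exactly one irreducible component and is Zariski dense in it. If moreover $X$ is reduced, $\OO_{X,x}$ is a field. For a morphism $\psi:Y\to X$ and $x=\psi(y)$, one has $d_k(y)=d_k(x)+d_{\HH(x)}(y)$. In particular $\dim Y_x\le\dim Y-d_k(x)$.

The fibre dimension $y\mapsto\dim_y\psi$ is upper semicontinuous for the Zariski topology (\cite{Ddim}, Th.~4.9). Comparing with a point where $d_k=\dim Y$, we get, for irreducible $Y$ and every $y$,
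\[\dim Y\le\dim X+\dim_y\psi.\]

\num{0.7} Let $X$ be affinoid. There is a $k$-free polyradius $\rho$ with entries in $\Gamma$ such that $k_\rho$ is non-trivially valued and $X_\rho=X\widehat\otimes k_\rho$ is strictly affinoid. Functions on $X_\rho$ are series $h=\sum a_IU^I$ with $a_I\in\OO(X)$ and $\|a_I\|\rho^I\to0$. The formula $|h(\sigma(x))|=\max|a_I(x)|\rho^I$ defines a continuous section $\sigma:X\to X_\rho$. If $x$ has Zariski closure $Z$, then $\sigma(x)$ has Zariski closure $Z_\rho$.

{\em For fixed $h$, finitely many indices suffice in this maximum, uniformly in $x$.} Indeed, let $a_{I_1},\dots,a_{I_s}$ generate the ideal of all the $a_I$. Linear maps between finite Banach modules are admissible (\cite{B1}, \S2.1). So $|a_I(x)|\le C\|a_I\|\max_j|a_{I_j}(x)|$ for a constant $C$, and the claim follows.

\subsection*{Definable sets}

\num{0.8} By quantifier elimination for divisible ordered groups, definable sets are stable under projection and closure. A definable function with positive values is monomial, with rational exponents, on each part of a finite partition into convex cells. The next lemma is an elementary form of the projection technique of \cite{BG}.

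\num{0.9} {\bf Lemma.} {\em Given $N$ and $D$, there is a finite set $\mathscr M\subset\mathbb N^N$ with the following property. If $P\subset\RR_{>0}^N$ has at most $D$ elements, then $t\in P$ if and only if $t^\mu\in\{p^\mu\}_{p\in P}$ for all $\mu\in\mathscr M$.}

\prf Take the vectors $(1,j,\dots,j^{N-1})$ for $1\le j\le(N-1)D+1$. If $t$ satisfies the condition, the same $p$ serves for $N$ of them. These are linearly independent, so $t=p$.~$\Box$

\section{A Noether normalization adapted to skeleta}

\num{1.1} Let $X$ be affinoid. A {\em basic} subset of $X$ is a set
\[\Sigma(Z,f)=Z\cap f^{-1}(S_d),\]
where $f\in\OO(X)^d$ and $Z$ is Zariski closed of dimension at most $d$. The $f_i$ may vanish at some points of $Z$. A subset of $X$ is {\em Gaussian} if it is a finite union of sets
\[\{x\in\Sigma(Z,f):|h|(x)\in D\},\]
with $h$ a finite family of functions and $D$ definable. One may take each $Z$ irreducible of dimension $d$; the points of $\Sigma(Z,f)$ are then Zariski dense in $Z$. The trace of a Gaussian set on an affinoid domain $V$ is Gaussian in $V$. The trace of $\overline S_n$ on a polydisc is Gaussian.

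\num{1.2} Let $\Sigma$ be Gaussian and let $F$ be a complete extension of $k$. The same data define a Gaussian subset $\Sigma_F$ of $X_F$. It depends only on $\Sigma$. Indeed, it consists of the points $x'$, above some $x\in\Sigma$, such that $\rd(x)$ and $\rd(F)$ are algebraically independent over $\rd(k)$ in $\rd(x')$. In particular $\Sigma_{k_\rho}=\sigma(\Sigma)$.

Let $x\in\Sigma(Z,f)$ lie above $\eta\in S_d$, and let $\eta_F\in S_{d,F}$ lie above $\eta$. The fibre $Z_\eta$ is zero-dimensional, so $\HH(x)$ is finite over $\HH(\eta)$. The fibre of $\Sigma_F\to\Sigma$ at $x$ is the spectrum of $\HH(x)\otimes_{\HH(\eta)}\HH(\eta_F)$. It is finite and non-empty.

\num{1.3} {\bf Lemma.} {\em The image of a Gaussian set under a finite morphism $p:X\to X'$ is contained in a Gaussian set.}

\prf Consider $\Sigma(Z,f)$. The set $p(Z)$ is Zariski closed of dimension at most $d$. Choose a monic equation over $\OO(X')$ for each $f_i$. By (0.1), at each point of $p(\Sigma(Z,f))$ some $d$ of the coefficients of these equations form a Gauss family. There are finitely many such families.~$\Box$

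\num{1.4} {\bf Theorem.} {\em Assume that $|k^*|\ne\{1\}$ and that $X$ is strictly affinoid of dimension at most $n$. For every Gaussian subset $\Sigma$ of $X$, there is a finite morphism $\pi:X\to\DD^n$ such that $\pi(\Sigma)\subset\overline S_n$.}

\prf By Noether normalization and Lemma 1.3, we may take $X=\DD^n$ and $\Sigma$ a finite union of non-empty basic sets. We argue by induction on $n$, the case $n=0$ being trivial. Write $\Sigma=\Sigma_1\cup\Sigma_2$, where $\Sigma_1$ is a union of sets $f^{-1}(S_n)$ and $\Sigma_2$ lies in the zero locus of a function $h\ne0$.

\num{1.4.1} {\em Weierstrass preparation.} After an automorphism of $\DD^n$, the function $h$ and all the functions defining $\Sigma_1$ are products of a unit and a Weierstrass polynomial in $T_n$ (\cite{BGR}, 5.2.2 and 5.2.4). A unit of $k\{T\}$ has the same reduction as a constant at every point. So we may discard the units without changing $\Sigma_1$.

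Let $Q$ be the product of $T_n$ and all these Weierstrass polynomials. Let $p:\DD^n\to\DD^{n-1}$ forget $T_n$. Since $Q$ is a Weierstrass polynomial of positive degree, $(p,Q):\DD^n\to\DD^n$ is finite. The zero locus of $Q$ is finite over $\DD^{n-1}$, so $p(\Sigma_2)$ lies in a Gaussian set.

\num{1.4.2} {\em The projection of $\Sigma_1$.} Let $Q^\sharp$ be the monic polynomial whose roots are the differences of the roots of $Q$, counted with multiplicities. Its coefficients are functions on $\DD^{n-1}$.

Let $x\in\Sigma_1$, $y=p(x)$ and $t=T_n(x)$. As $d_k(x)=n$, we have $Q(x)\ne0$. Let $\alpha_1,\dots,\alpha_s$ be the roots of $Q(y)$ in an algebraic closure of $\HH(x)$, numbered so that $|t-\alpha_1|$ is minimal. Then
\[|t-\alpha_i|=\max(|t-\alpha_1|,|\alpha_1-\alpha_i|).\]
Let $\theta$ be the reduction of $t-\alpha_1$. When $\alpha_i\ne\alpha_1$, let $\beta_i$ be that of $\alpha_1-\alpha_i$. The reduction of $t-\alpha_i$ is $\theta$, $\beta_i$ or $\theta+\beta_i$.

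Each function defining $\Sigma_1$ is, at $x$, a product of factors $t-\alpha_i$. Hence $\theta$ and the $\beta_i$ generate a field of transcendence degree $n$ over $\rd(k)$. This has two consequences.

$\bullet$ The $\beta_i$ generate a field of transcendence degree at least $n-1$. By (0.1), some $n-1$ coefficients of $Q^\sharp$ form a Gauss family at $y$. So $p(\Sigma_1)$ lies in a Gaussian set.

$\bullet$ The $\beta_i$ are algebraic over $\rd(y)$ and $d_k(y)\le n-1$, so $\theta$ is transcendental over $\rd(y)$. The reduction of $Q(x)$ is a non-constant polynomial in $\theta$, with coefficients algebraic over $\rd(y)$. It is therefore transcendental over $\rd(y)$.

\num{1.4.3} {\em Conclusion.} By induction there is a finite $\pi':\DD^{n-1}\to\DD^{n-1}$ sending $p(\Sigma)$ into $\overline S_{n-1}$. The morphism $\pi=(\pi'\circ p,Q)$ is finite. A point lies in $\overline S_n$ exactly when its non-zero coordinates form a Gauss family. This holds for $\pi(x)$ if $x\in\Sigma_2$, because $Q(x)=0$. It holds if $x\in\Sigma_1$ by the second point above.~$\Box$

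\section{Extensions of monomial valuations}

In this section $|k^*|\ne\{1\}$.

\num{2.1} We treat two cases together.
\begin{itemize}
\item[I)] $F=k$ and $R=k\{T_1,\dots,T_n\}$.
\item[II)] $F$ is an algebraic closure of $k$, and $R$ is the union of the rings $(k')^{1/q}\{T_1,\dots,T_n\}$. Here $k'$ runs over the finite extensions of $k$ in $F$, and $q$ over the powers of the characteristic exponent.
\end{itemize}
Put $M=\Frac R$. For $J\subset\{1,\dots,n\}$, let $R_J$ be the subring of series in the $T_i$ with $i\in J$, and let $M_J=\Frac R_J$.

\num{2.2} A valuation $v$ on $M$ is {\em monomial} if $v\le1$ on $F^\circ$ and on the $T_i$, and if
\[v\Big(\sum a_IT^I\Big)=\max_Iv(a_IT^I)\]
for all elements of $R$. The $\eta_r$ with $r\in(0,1]^n$ are monomial, and so is any coarsening of a monomial valuation. On $F$, such a valuation is trivial or equivalent to the given one.

\num{2.2.1} Let $h=\sum a_IT^I\ne0$. Its support has finitely many minimal elements for the product order. Let $\varepsilon$ be the least value of $|a_I|$ on them, and let $N(h)$ be the finite set $\{I:|a_I|\ge\varepsilon\}$. For every monomial $v$, each term of $h$ is dominated by a term indexed by $N(h)$. It follows that {\em a limit of monomial valuations is monomial}.

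\num{2.2.2} We attach to $v$ a pair $(B,U)$, its {\em type}. There are finitely many types.

$\bullet$ If $v$ is non-trivial on $F$, put $B=F$ and $U=T$. The terms of $h$ outside $N(h)$ are then strictly dominated.

$\bullet$ Otherwise let $J=\{i:v(T_i)=1\}$, $B=M_J$ and $U=(T_i)_{i\notin J}$. The valuation is trivial on $B$. Write $h=\sum b_IU^I$ with $b_I\in R_J$. Only the finitely many minimal elements of the support can give dominant terms.

In both cases $U$ is Gauss over $B$, and every $h\neq 0$ has the same reduction as an element of $B[U]$. So $\rd(M,v)=\rd(B)(\tilde U)$, a field which depends only on the type.

\num{2.2.3} Let $v$ be the limit of monomial valuations $v_s$ along $\UU$. Almost all $v_s$ have the type of $v$. By (0.4), $\rd(M^\UU)$ embeds over $\rd(M,v)$ in an ultrapower of $\rd(M,v)$. Hence {\em $\rd(M^\UU)$ is a regular extension of $\rd(M,v)$}.

\num{2.3} {\bf Lemma.} {\em The completion $\widehat M$ of $M$ for a real monomial valuation $w$ is separable over $M$.}

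\prf We may assume that the characteristic is $p>0$. By Mac Lane's criterion, we must show that $M$ and $\widehat M^p$ are linearly disjoint over $M^p$. It is enough to show that every $M^p$-linear form on a finite-dimensional $M^p$-subspace $W$ of $M$ is bounded. Such a $W$ is spanned by some $h_1,\dots,h_s\in R$.

In case I), let $V\subset k$ be the closed $k^p$-subspace generated by the coefficients of the $h_i$. It is of countable type, so the bounded linear forms $\lambda:V\to k^p$ separate its points (\cite{BGR}, \S2.7). In case II), take $V=F=F^p$ and $\lambda={\rm id}$. For $I_0\in\{0,\dots,p-1\}^n$, the map
\[\sum a_IT^I\longmapsto\sum_{I\equiv I_0\bmod p}\lambda(a_I)T^{I-I_0}\]
sends the elements of $R$ with coefficients in $V$ to $R^p$. It is $R^p$-linear and bounded for $w$. These maps induce bounded $M^p$-linear forms on $W$ which separate points. They therefore span the dual of $W$.~$\Box$

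\num{2.4} {\bf Proposition.} {\em If $F$ is stable, then $M$ is stable for every monomial valuation $v$.}

\prf We use induction on $n$, and may assume $v$ non-trivial. The group $v(M^*)$ is generated by $v(F^*)$ and $n$ elements, so it has finite rank. Let $w$ be the coarsening of $v$ of rank one, and let $(B,U)$ be the type of $w$.

The field $(B,v)$ is stable. This is the hypothesis if $B=F$. Otherwise $B=M_J$ with $|J|<n$, and the induction hypothesis applies. The family $U$ is Gauss over $(B,v)$, so $K=B(U)$ is stable for $v$ by S1).

Truncating series shows that $K$ is dense in $(M,w)$. So $K$ and $M$ have the same completion and the same residue field for $w$. By S2) and S3), this completion is stable, and this residue field is stable for the valuation induced by $v$. By Lemma 2.3 and S3), $(M,w)$ is stable. By S2), so is $(M,v)$.~$\Box$

\num{2.5} {\bf Theorem.} {\em Assume that $F$ is stable, and let $L$ be a finite extension of $M$. There is a finite set $E\subset L^*$ such that, for every monomial valuation $v$:

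a) two extensions of $v$ to $L$, with values in the same group, which agree on $E$ are equal;

b) for every extension $w$ of $v$, the group $w(L^*)$ is generated by $v(M^*)$ and $w(E)$.}

\prf Both properties persist when $E$ grows. Suppose that one of them fails for every finite $E$, say at the valuation $v_E$. Choose an ultrafilter $\UU$ on the set of finite subsets of $L^*$ such that each element of $L^*$ lies in almost every $E$. The limit $v$ of the $v_E$ is monomial, so $(M,v)$ is stable. By (2.2.3), Lemma 0.3 applies to $M\subset M^\UU$ and to $L\otimes_MM^\UU=L^\UU$.

If a) fails, there are distinct extensions $w_E,w'_E$ of $v_E$ which agree on $E$. Their ultraproducts are distinct extensions of $v^\UU$ which agree on $L$. This contradicts Lemma 0.3.

If b) fails, choose $w_E$ and $a_E\in L^*$ with $w_E(a_E)$ outside the group generated by $v_E(M^*)$ and $w_E(E)$. Let $w$ be the limit of the $w_E$. Choose $e_1,\dots,e_s\in L^*$ whose reductions form a basis of $\rd(L,w)$ over $\rd(M,v)$. By Lemma 0.3 they form a basis of $\rd(L^\UU)$ over $\rd(M^\UU)$. By (0.2), there is an $i$ such that $w_E(a_E)\in w_E(e_i)v_E(M^*)$ for almost all $E$. Since $e_i\in E$ for almost all $E$, this is absurd.~$\Box$

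\medskip
The next statement is an analytic counterpart of \cite{D}, Th.~2.8, and needs no stability.

\num{2.6} {\bf Corollary.} {\em Let $L$ be a finite extension of $M_0=\Frac k\{T_1,\dots,T_n\}$. There is a finite subset of $L^*$ which separates the extensions of $\eta_r$ to $L$ for all $r\in(0,1]^n$.}

\prf Let $M$ be the field of case II). It is purely inseparable over the compositum of $M_0$ with the separable closure of $k$. So it is normal over $M_0$, and its $M_0$-automorphisms act on coefficients. Hence $\eta_r$ has only one extension to $M$, the monomial one.

Let $L'$ be a compositum of $M$ with the normal closure of $L/M_0$. By Theorem 2.5, some tuple $e\in(L'^*)^N$ separates the extensions of each $\eta_r$ to $L'$. Its orbit under ${\rm Aut}(L'/L)$ has a finite cardinality $D$.

Let $x$ be an extension of $\eta_r$ to $L$, and extend it to $x'$ on $L'$. Put
\[P_x=\{|\tau e|_{x'}:\tau\in{\rm Aut}(L'/L)\}\subset\RR_{>0}^N.\]
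Distinct extensions $x$ of $\eta_r$ give disjoint sets $P_x$. For $\mu\in\mathscr M$ as in Lemma 0.9, the set $\{t^\mu\}_{t\in P_x}$ consists of the absolute values of the roots of the minimal polynomial of $e^\mu$ over $L$. By the Newton polygon, it is determined by the values of $x$ on the coefficients. So the non-zero coefficients of these finitely many polynomials determine $P_x$, hence $x$.~$\Box$

\section{The structure of Gaussian sets}

\num{3.1} {\bf Theorem.} {\em Let $\Sigma$ be a Gaussian subset of an affinoid space $X$.

1) For every finite family $h$ of functions on $X$, the set $|h|(\Sigma)$ is definable.

2) There is a finite family $g$ of functions on $X$ such that $|g|$ is injective on $\overline\Sigma$.

3) For every morphism $\phi:X\to\Aff^n$, the set $\Sigma\cap\phi^{-1}(S_n)$ is Gaussian.

4) The points of $\Sigma$ have finitely many Zariski closures $Z$. If $k$ is stable, there is for each $Z$ a finite family $g$ such that every non-zero function $h$ on $Z_{\rm red}$ satisfies an identity $(*)$ on $\Sigma_Z$.}

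\prf The finiteness in 4) was noted in (1.1). Until (3.1.5) we assume that $|k^*|\ne\{1\}$ and that $X$ is strictly affinoid.

Let $Z$ be an integral closed subspace of dimension $d$, and let $\pi:Z\to\DD^d$ be finite, hence surjective. Put
\[L=\Frac\OO(Z),\qquad M=\Frac k\{T_1,\dots,T_d\},\qquad\Theta=\pi^{-1}(S_d).\]
Then $\Theta$ is the set of all extensions to $L$ of the $\eta_r$, $r\in(0,1]^d$. By Theorem 1.4, any finite union of basic sets $\Sigma(Z,f)$, $f\in\OO(X)^d$, lies in such a $\Theta$.

\num{3.1.1} {\em The set $|h|(\Theta)$ is definable for $h\in(L^*)^N$.} Apply Lemma 0.9 with $D=[L:M]$. A pair $(r,t)$, with $r\in(0,1]^d$, lies in $(|\pi|,|h|)(\Theta)$ if and only if the following holds for each $\mu\in\mathscr M$: the number $t^\mu$ is the absolute value, over $\eta_r$, of a root of the characteristic polynomial $\sum b_iX^i$ of $h^\mu$ over $M$. This says that $\max_i|b_i(\eta_r)|t^{\mu i}$ is attained at least twice. By (2.2.1), this is a definable condition.

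\num{3.1.2} {\em Proof of 1) and 3).} Let $u$ be a finite family in $L^*$, and let $\Theta(u)$ be the set of points of $\Theta$ at which $u$ is Gauss. It is defined by the equalities $|\sum c_Iu^I|=\max|c_I||u|^I$, one for each polynomial over $k$. We claim that finitely many of them suffice.

If not, there is an ultrafilter on $\Theta\setminus\Theta(u)$ such that each equality holds almost everywhere. Then $u$ is Gauss for the limit valuation $w$. The restriction of $w$ to $M$ is monomial and non-trivial on $k$. By (2.2.2), $\rd(L,w)$ has transcendence degree $d$ over $\rd(k)$. By Lemma 0.5, $u$ is Gauss almost everywhere, a contradiction.

Thus $\Sigma(Z,f)=\Theta(f)$ and $\Sigma(Z,f)\cap\phi^{-1}(S_n)$ are cut out in $\Theta$ by definable conditions on finitely many norms. This gives 3), and 1) follows from (3.1.1). Functions vanishing identically on $Z$ cause no difficulty.

\num{3.1.3} {\em Proof of 2).} Choose a finite $\pi:X\to\DD^n$ with $\Sigma\subset\pi^{-1}(\overline S_n)$. The latter set is closed, so it contains $\overline\Sigma$. Let $x$ be one of its points and let $J=\{i:\pi_i(x)\ne0\}$. Then $d_k(x)=|J|$. So $x$ is Zariski dense in a $|J|$-dimensional irreducible component $Z$ of the preimage of the coordinate polydisc $\DD^J$. There are finitely many such $Z$.

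Let $g$ consist of the $\pi_i$, of generators of the ideals of these $Z$, and of lifts of the numerators and denominators of the sets given by Corollary 2.6 for the maps $Z\to\DD^J$. Two points with the same $|g|$ have the same Zariski closure and the same image under $\pi$. They are therefore equal.

\num{3.1.4} {\em Proof of 4).} Assume that $k$ is stable, and choose $\Theta\supset\Sigma_Z$ as above. Let $E$ be given by Theorem 2.5 for $L/M$. Let $H$ be the group of functions on $\Theta$ generated under product, quotient and maximum by $|k^*|$, the $|T_i|$ and the $|e|$ for $e\in E$. Its elements are quotients of maxima of monomials in these generators. It suffices to show that $|h|\in H$ for every $h\in L^*$.

Take an ultrafilter on $\Theta\times\Theta$. Its two projections give valuations $w_1,w_2$ on $L$, monomial on $M$. They also give evaluation maps ${\rm ev}_1,{\rm ev}_2$ on $H$, which are morphisms of lattice-ordered groups. By 2.5 b), the image of ${\rm ev}_i$ is $G_i=w_i(L^*)$. Put
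\[\Lambda=H/(\ker{\rm ev}_1\cdot\ker{\rm ev}_2).\]
It is an ordered quotient of both $G_i$, and the image of $H$ in $G_1\times G_2$ is $G_1\times_\Lambda G_2$.

The coarsenings $L^*\to\Lambda$ of $w_1$ and $w_2$ agree on $k^*$, on the $T_i$ and on $E$. Being monomial on $M$, they agree on $M$. By 2.5 a) they are equal. Hence $(w_1(h),w_2(h))$ is the image of some $\chi\in H$. In other words, $\chi=|h|$ at both points of almost every pair.

By (0.4) there is a finite set $\Phi\subset H$ such that, for any two points of $\Theta$, some element of $\Phi$ agrees with $|h|$ at both. For $x\in\Theta$ put
\[\chi_x=\min\{\chi\in\Phi:\chi(x)=|h(x)|\}.\]
Then $\chi_x\le|h|$ everywhere, with equality at $x$. There are finitely many distinct $\chi_x$, and $|h|$ is their maximum. So $|h|\in H$.

\num{3.1.5} {\em The general case.} Choose $\rho$ as in (0.7). This does not change $\Delta$, and $k_\rho$ is stable if $k$ is, by S1) and S3). The section $\sigma$ identifies $\Sigma$ with $\Sigma_{k_\rho}$ and sends $\overline\Sigma$ into its closure. For a function $h$ on $X_\rho$, the function $|h|\circ\sigma$ is a finite maximum of functions $|a_I|\rho^I$ with $a_I\in\OO(X)$. So 1), 2) and 4) descend from $X_\rho$.

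Finally, $\sigma(\Sigma\cap\phi^{-1}(S_n))=\Sigma_{k_\rho}\cap\phi^{-1}(S_{n,k_\rho})$. This set is cut out in $\Sigma_{k_\rho}$ by a definable condition on finitely many norms, so 3) descends as well.~$\Box$

\num{3.2} Take $g$ as in 2). By compactness, $|g|$ is a homeomorphism from $\overline\Sigma$ onto the closure of $|g|(\Sigma)$, which is definable. The Gaussian subsets of $\Sigma$ are exactly the preimages of definable sets. Applying 1) to $(g,h)$ shows that every $|h|$ is a definable function of $|g|$. So the definable structure on $\Sigma$ does not depend on $g$.

\num{3.3} {\bf Proposition.} {\em Let $\Sigma$ be Gaussian. For every complete extension $F$ of $k$, the map $\Sigma_F\to\Sigma$ is a proper surjection with finite fibres. There is a finite separable $F_0/k$ such that $\Sigma_F\to\Sigma_{F_0}$ is a homeomorphism for all complete $F\supset F_0$.}

\prf By (1.2), the map is surjective with finite fibres.

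\num{3.3.1} {\em Properness.} In the strict case, $\Sigma$ lies in $\Theta'=\pi^{-1}(\overline S_n)$ for a finite $\pi$. The set $\Theta'$ is Gaussian, and $\Theta'_F=\pi_F^{-1}(\overline S_{n,F})$ is compact. Since $\Sigma_F$ is the preimage of $\Sigma$ in $\Theta'_F$, the map is proper.

In general, choose a complete field $F'$ containing $F$ and $k_\rho$. The map $\Sigma_{F'}\to\Sigma_{k_\rho}\simeq\Sigma$ is proper and $\Sigma_{F'}\to\Sigma_F$ is surjective. So $\Sigma_F\to\Sigma$ is proper.

\medskip
It remains to find $F_0$ making $\Sigma_F\to\Sigma_{F_0}$ injective. For this we may assume $\Sigma=\Sigma(Z,f)$. Let $C$ be the completed algebraic closure of $k$.

\num{3.3.2} {\em From $k$ to $C$.} By Theorem 3.1, $\Sigma_C\to\RR_{>0}^d$ is definable with finite fibres. So $\RR_{>0}^d$ has a finite partition into cells over each of which $\Sigma_C$ is a finite disjoint union of continuous sections. These sections are the connected components above the cell, so the Galois group of $k$ permutes them. The stabilizer of a section is that of any of its points. It is closed and of finite index, hence open. Let $F_0$ be the fixed field of the intersection of these stabilizers. Then $\Sigma_C\to\Sigma_{F_0}$ is injective, because $X_{F_0}$ is the Galois quotient of $X_C$ (\cite{B1}, 1.3.6).

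\num{3.3.3} {\em Beyond $C$.} Let $F'\supset C$ be complete and algebraically closed. Then $\rd(F')$ is regular over $\rd(C)$. This is clear if $C$ is trivially valued. Otherwise, by model completeness of algebraically closed valued fields, $F'$ embeds over $C$ in an ultrapower of $C$, and (0.4) applies.

For $\eta\in S_{d,C}$, the field $\HH(\eta)$ is stable by S1) and S3). The field $\rd(\eta_{F'})=\rd(F')(\tilde T)$ is regular over $\rd(\eta)=\rd(C)(\tilde T)$. By Lemma 0.3 and (1.2), $\Sigma_{F'}\to\Sigma_C$ is injective. Every complete $F\supset F_0$ lies in such an $F'$, and $\Sigma_{F'}\to\Sigma_F$ is surjective. So $\Sigma_F\to\Sigma_{F_0}$ is injective.~$\Box$

\section{Inverse images of the closed standard skeleton}

The following description of the Shilov boundary is essentially known.

\num{4.1} {\bf Lemma.} {\em Let $W$ be an affinoid space of pure dimension $d$ over a complete field $K$. Let $a=(a_1,\dots,a_N)$ be a closed immersion of $W$ in the polydisc of polyradius $s$. Then $\Sh(W)$ is the union of the sets $a_I^{-1}(\eta_{s_I})$, for $I\subset\{1,\dots,N\}$ of cardinality $d$.}

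\prf Both sides are the images of the corresponding subsets of $W_\rho$, for any $K$-free $\rho$. So we may assume that $|K^*|\ne\{1\}$ and $s_i\in\sqrt{|K^*|}$. Replacing $a_i$ by a suitable $a_i^e/c_i$, we get a finite morphism $a$ to $\DD^N$.

The reduction $\widetilde W$ is then finite over affine $N$-space (\cite{BGR}, 6.3.5), and it has pure dimension $d$ (\cite{P}, \S4). The Shilov boundary is the preimage of its generic points (\cite{B1}, 2.4.4). A point of $\widetilde W$ is generic exactly when $d$ of the reduced coordinates are algebraically independent at it.~$\Box$

\num{4.2} {\bf Proposition.} {\em Let $\psi:X\to Y$ be any morphism of affinoid spaces, and let $\Sigma'\subset Y$ be Gaussian. Then $\bigcup_{y\in\Sigma'}\Sh(X_y)$ is Gaussian, and its formation commutes with extension of the ground field.}

\prf We may assume $\Sigma'=\Sigma(Z,f)$, with $f$ of length $n$, and replace $X$ by $\psi^{-1}(Z)$. Put $\phi=f\circ\psi$. For $\eta\in S_n$, the fibre $X_\eta$ is, up to nilpotents, the disjoint union of the $X_y$ for the finitely many $y\in Z$ above $\eta$. So we must study $\bigcup_{\eta\in S_n}\Sh(X_\eta)$.

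Let $X^1,\dots,X^l$ be the irreducible components of $X$, and write $\dim X^i=n+d_i$. By (0.6), $X^i_\eta$ is empty or of pure dimension $d_i$. By Lemma 4.1, the points of $\Sh(X^i_\eta)$ satisfy $d_k=n+d_i$. So they lie on no other $X^j$.

It follows that $\Sh(X_\eta)=\bigcup_i\Sh(X^i_\eta)$. The inclusion $\subset$ is clear. Conversely, let $x\in\Sh(X^i_\eta)$. Choose a function $u$ whose norm on $\Sh(X^i_\eta)$ is maximal only at $x$. Choose $u'$ vanishing on the other $X^j$ but not at $x$. For large $e$, the norm of $u'u^e$ on $\bigcup_j\Sh(X^j_\eta)$ is maximal only at $x$. So $x\in\Sh(X_\eta)$.

Fix a closed immersion $a$ of $X$ in a polydisc of polyradius $s$ with entries in $\Gamma$. Lemma 4.1 gives
\[\bigcup_{\eta\in S_n}\Sh(X_\eta)=\bigcup_i\bigcup_{|I|=d_i}\{x\in\Sigma(X^i,(\phi,a_I)):|a_I(x)|=s_I\}.\]
This set is Gaussian. The argument applies over $F$ to the purely $(n+d_i)$-dimensional spaces $X^i_F$, and gives the same formula.~$\Box$

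\num{4.3} {\bf Theorem.} {\em Let $X$ be affinoid, let $\phi_j:X\to\Aff^{n_j}$ be finitely many morphisms, and put $\Sigma=\bigcup\Sh(\phi_j)$. Then assertions 1) to 5) stated in the introduction hold.}

\prf Each $\phi_j$ factors through a polydisc. By Proposition 4.2, $\Sh(\phi_j)$ and $\Sigma$ are Gaussian, and the two meanings of $\Sigma_F$ agree.

Assertion 1) follows from (3.2), from Theorem 3.1 applied to the Gaussian subset $\Sigma\cap V$ of $V$, and from the finiteness of Shilov boundaries. Assertion 2) is Proposition 3.3, assertion 3) is Theorem 1.4, and assertion 4) is Theorem 3.1 4). It remains to prove 5), so assume that $k$ is not stable.

\num{4.3.1} {\em An immediate extension.} The field $k$ has a finite normal extension with defect, and its residue characteristic is some $p>0$. Defects are multiplicative and are powers of $p$. Pass to the fixed field of a Sylow $p$-subgroup in the separable part of this extension. What remains is a tower of extensions of degree $p$, one of which has defect. So there are a finite extension $k'$ of $k$ and an immediate extension $k'(\alpha)/k'$ of degree $p$.

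\num{4.3.2} {\em Temkin's example} (see \cite{DHLY}). The distance $\delta$ from $\alpha$ to $k'$ is positive and is not attained. The disc $D=\{z:|z-\alpha|\le\delta\}$ of the algebraic closure is an intersection of discs centred in $k'$, so it is Galois invariant. An irreducible polynomial over $k'$ with one root in $D$ therefore has all its roots in $D$. Its degree is divisible by $p$, for otherwise the mean of its roots would lie in $D\cap k'=\emptyset$.

Let $X$ be a strict closed disc over $k'$, centred at $0$ and of radius greater than $|\alpha|$, viewed as a $k$-affinoid space. Let $\phi:X\to\Aff^1$ be the minimal polynomial of $\alpha$ over $k'$. The point $\xi_s$ defined by the disc of centre $\alpha$ and radius $s>0$ lies in $\Sh(\phi)$ and is Zariski dense.

Every non-zero function $g$ on $X$ is a unit times a polynomial. So, just to the right of $\delta$, the function $s\mapsto|g(\xi_s)|$ is monomial with exponent divisible by $p$. For a finite family $g$, this holds on a common interval $[\delta,s_0]$. On that interval, all the exponents of a function of the form $(*)$ are divisible by $p$. But choose $a\in k'$ with $|a-\alpha|<s_0$. Then $|(T-a)(\xi_s)|=s$ on $[|a-\alpha|,s_0]$, so $T-a$ satisfies no identity $(*)$.~$\Box$

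\num{4.4} {\em Remark.} If $\dim X\le n$ and $\phi_j:X\to\GG^n$, then $\Sh(\phi_j)=\phi_j^{-1}(S_n)$ is compact. Assertion 1) then says that $\Sigma$ is an analytic polytope in the sense of \cite{D}, 4.2, and that $\phi_j$ is a piecewise immersion on it. The notion of skeleton is G-local (\cite{D}, 4.8), so we recover Theorem 5.1 of \cite{D} for general $X$. In the same way, Theorem 4.3 applies G-locally on any analytic space to morphisms whose fibres over $\overline S_n$ are zero-dimensional.

\section{Direct images}

\subsection*{Accessible skeleta are classical}

\num{5.1} A subset of an analytic space is {\em elementary} if it is a compact Gaussian subset of some $\Sigma(Z,f)$, where $Z$ is Zariski closed of pure dimension $d$ in an affinoid domain and $f$ is invertible on $Z$. By (3.2), these are exactly the polytopes of the skeleta $\Sigma(Z,f)$. The classical skeleta of \cite{DT} are thus the sets G-covered by elementary sets. This means that each point has a neighbourhood in the set which is a finite union of elementary sets containing it.

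A statement like the next one is proved at the end of \cite{Dfam} on some non-empty affinoid domain of the source. A boundaryless variant follows from \cite{FF}. We need it on a full neighbourhood of a given point, which may lie on the boundary.

\num{5.2} {\bf Proposition.} {\em Let $\psi:Y\to X$ be a morphism of affinoid spaces, with $Y$ reduced of dimension $n$. Let $t\in Y$ satisfy $d_k(t)=n$, and put $x=\psi(t)$ and $e=d_k(x)$. Then $t$ has a neighbourhood which is a finite union of affinoid domains, each of which is mapped into a Zariski closed subset of dimension at most $e$ of an affinoid domain of $X$.}

\prf We may shrink $X$ and $Y$ around $x$ and $t$. Choose $h:X\to\GG^e$ with $\eta=h(x)\in S_e$.

\num{5.2.1} {\em The point $x$ is rigid in its fibre.} We have $\dim Y_\eta\le n-e=d_{\HH(\eta)}(t)$. So $t$ lies on a single irreducible component $Y_0$ of $Y_\eta$ and is Zariski dense in it. Give $Y_0$ its reduced structure.

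Let $a\in\OO(X)$. Since $d_{\HH(\eta)}(x)=0$, the morphism $a:Y_0\to\Aff^1_{\HH(\eta)}$ has fibre dimension $n-e$ at $t$. By (0.6) it has this fibre dimension everywhere. Make $Y_0$ strict by extending scalars to some $\HH(\eta)_\rho$; it remains integral. Choose a rigid point, and a polynomial $P\ne0$ such that $P(a)$ vanishes there. The zero locus of $P(a)$ contains a fibre of dimension $n-e$, so $P(a)=0$. Taking a coefficient in the Laurent variables shows that $a$ is algebraic over $\HH(\eta)$ on $Y_0$.

Applying this to affinoid generators of $\OO(X)$, we find that $\HH(x)$ is finite over $\HH(\eta)$. So $x$ is Zariski closed in $X_\eta$, and $\psi(Y_0)=\{x\}$. We shrink $Y$ so that $Y_\eta\subset Y_0$.

\num{5.2.2} {\em Choice of a base.} Finite \'etale covers of a germ correspond to finite separable extensions of its completed residue field (\cite{B2}, Th.~3.4.1). Let $(B,b)\to(\GG^e,\eta)$ be the cover for which $\HH(b)$ is the separable closure of $\HH(\eta)$ in $\HH(x)$. By the same theorem, after shrinking, $h$ lifts to $\pi:(X,x)\to(B,b)$, with $\HH(x)$ purely inseparable over $\HH(b)$. We take $B$ affinoid. Put $\chi=\pi\circ\psi$.

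{\em Near $t$, the morphism $\chi$ is flat, and it is quasi-smooth in characteristic zero.} To see this, add $n-e$ functions which are Gauss over $\HH(b)$ at $t$. We get a morphism $Y\to B\times\GG^{n-e}$ of fibre dimension zero at $t$. By the analytic Main Theorem (\cite{Ddim}, Th.~3.2), it is near $t$ a finite morphism followed by a quasi-\'etale one. The local rings at $t$ and at its image under the finite morphism are fields, by (0.6). So the finite morphism is flat near $t$, and \'etale in characteristic zero. We shrink $Y$ accordingly.

\num{5.2.3} {\em A descent datum.} Let $a_1,\dots,a_N$ be affinoid generators of $\OO(X)$. Choose a power $q$ of the characteristic exponent with $a_i(x)^q\in\HH(b)$ for all $i$. On $W=Y\times_BY$, put
\[\delta_i=p_1^*\psi^*a_i^q-p_2^*\psi^*a_i^q.\]
Since $\psi(Y_b)=\{x\}$, the $\delta_i$ vanish at every point of $W_b$.

Let $W'$ be an irreducible component of $W$ which meets $W_b$. It has a point $w$ above $b$ with $d_k(w)=e+\dim W'_b$. By (0.6) this number is at least $\dim W'$. So $w$ is Zariski dense in $W'$, and the $\delta_i$ vanish on $W'$. The other components have a compact image in $B$ which avoids $b$. After shrinking $B$, and replacing $X$ and $Y$ by preimages, the $\delta_i$ are therefore nilpotent.

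In characteristic zero $W$ is quasi-smooth, hence reduced. In positive characteristic we enlarge $q$. In both cases we get $\delta_i=0$.

\num{5.2.4} {\em Conclusion.} The image of a flat morphism of $\Gamma$-strict affinoid spaces is a finite union of $\Gamma$-strict affinoid domains (\cite{Dfam}, Th.~9.2.1). Write $\chi(Y)=\bigcup B_j$ in this way, and put $V_j=\chi^{-1}(B_j)$.

The map $V_j\to B_j$ is flat and surjective. So $\OO(B_j)$ is the equalizer of the two maps $\OO(V_j)\to\OO(V_j\times_{B_j}V_j)$. This is \cite{BGo}, Th.~3.1, in the strict case; in general, extend scalars to $k_\rho$ and take constant coefficients. Hence $\psi^*a_i^q=\chi^*c_{ij}$ on $V_j$ for some $c_{ij}\in\OO(B_j)$.

Let $Z_j\subset\pi^{-1}(B_j)$ be defined by the equations $a_i^q=\pi^*c_{ij}$. It contains $\psi(V_j)$. For $z\in Z_j$, the field $\HH(z)$ is topologically generated by the $a_i(z)$, so it is finite over $\HH(\pi(z))$. Thus $\dim Z_j\le e$.~$\Box$

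\num{5.3} {\bf Theorem.} {\em Let $\psi:Y\to X$ be a morphism of analytic spaces. The image of an elementary set is a finite union of elementary sets. The image of a classical skeleton on which $\psi$ is topologically proper is classical. Every accessible skeleton is classical.}

\prf The third assertion follows from the second by gluing. The second follows from the first. Indeed, a fibre of $\psi$ in the skeleton is compact, so it has a neighbourhood which is a finite union of elementary sets. By properness, the image of this neighbourhood is a neighbourhood in the image.

Let $\Upsilon$ be elementary. After cutting it into finitely many pieces, we may assume that $X$ is affinoid, that $Y$ is affinoid and integral of dimension $n$, and that $\Upsilon\subset\Sigma(Y,f)$. For $t\in\Upsilon$, the fibre dimension of $\psi$ at $t$ is $n-d_k(\psi(t))$. As $t$ is Zariski dense, it is also the generic fibre dimension. So $e=d_k(\psi(t))$ does not depend on $t$.

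\num{5.3.1} {\em Finitely many Gauss families suffice on the image.} This is the compactness argument of \cite{DT}, with ultrafilters in place of adic points. Let $L=\Frac\OO(Y)$, and let $L_0$ be the subfield generated by the image of $\OO(X)$. Take an ultrafilter on $\Upsilon$, with limit point $t$ and limit valuation $w$ on $L$.

The absolute value $t$ is a coarsening of $w$, so a Gauss family for $w$ is Gauss for $t$. Hence $\rd(L,w)$ has transcendence degree at most $n-e$ over $\rd(L_0,w)$, and at most $n$ over $\rd(k)$. The latter degree equals $n$, because $f$ is Gauss for $w$. So some $h\in\OO(X)^e$ is Gauss for $w$. By Lemma 0.5 it is Gauss almost everywhere.

By (0.4), $\psi(\Upsilon)$ is covered by finitely many sets $h^{-1}(S_e)$. These functions are non-zero in $L$, so they do not vanish on the compact set $\psi(\Upsilon)$. We shrink $X$ so that they are invertible.

\num{5.3.2} {\em Conclusion.} By Proposition 5.2 and compactness, $\Upsilon$ is covered by finitely many affinoid domains $V$, each mapped into a Zariski closed subset $Z$ of dimension at most $e$ of an affinoid domain. Fix such a pair. The set $\psi(\Upsilon\cap V)$ lies in the Gaussian set $\bigcup_h\Sigma(Z,h)$. Choose $g$ with $|g|$ injective on that set. Then $\psi(\Upsilon\cap V)$ is cut out in it by the condition
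\[|g|\in|\psi^*g|(\Upsilon\cap V),\]
which is definable by Theorem 3.1. Its intersection with each $\Sigma(Z,h)$ is thus compact and Gaussian. It meets only the $e$-dimensional components of $Z$, so it is elementary.~$\Box$

\subsection*{Images when the functions vanish}

\num{5.4} {\bf Proposition.} {\em Let $\psi:Y\to X$ be a morphism of affinoid spaces and let $\Sigma\subset Y$ be Gaussian. The equivalence relation induced by $\psi$ on $\Sigma$ is definable. If $\Sigma$ is compact, $\psi(\Sigma)$ is homeomorphic to a finite simplicial complex.}

\prf Consider two basic sets $\Sigma(Z,f)$ and $\Sigma(Z',f')$, with $f$ and $f'$ of lengths $n$ and $n'$. Put $W=Z\times_XZ'$. Let $\Omega$ be the union of the basic sets $\Sigma(W',(f,f'_I))$, where $I\subset\{1,\dots,n'\}$ and $W'$ is an irreducible component of $W$ of dimension at most $n+|I|$. By Theorem 3.1 3), $\Omega'=\Omega\cap(f')^{-1}(S_{n'})$ is Gaussian. Each of its points projects to a pair $(y,y')\in\Sigma(Z,f)\times\Sigma(Z',f')$ with $\psi(y)=\psi(y')$.

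Conversely, take such a pair, with common image $x$. Choose $I$ of cardinality $n'-d_k(x)$ such that $f'_I$ is Gauss over $\HH(x)$ at $y'$. Since $\dim Z'_x\le|I|$, we can apply (1.2) to the extension $\HH(y)/\HH(x)$. It gives a point $w\in W_y$ above $y'$ at which $f'_I$ is Gauss over $\HH(y)$. By (0.6), any component of $W$ through $w$ has dimension at most $n+|I|$. So $w\in\Omega'$.

By Theorem 3.1 1), the relation is therefore definable. Definable sets are real semi-algebraic. The quotient of a compact semi-algebraic set by a closed semi-algebraic equivalence relation is semi-algebraic, hence triangulable (\cite{vdD}, Chapters 10 and 8).~$\Box$

\subsection*{Two counterexamples}

Assume that $k$ is non-trivially valued and has an infinite residue field.

\num{5.5} {\em Analytic functions need not describe the complex of (5.4).} We adapt Osgood's classical example. Choose $G\in k^\circ\{v\}$ transcendental over $k(v)$. Define $\psi:\DD^3\to\DD^3$ by
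\[\psi(s,v,u)=(s,\,sv,\,s(G(v)+u)).\]
The points $y_{a,b}=\eta_{(a,1,b)}$, for $0\le a,b\le1$, form a compact Gaussian set. The map $\psi$ is injective on those with $a>0$.

Let $g\ne0$ be analytic near the origin, with lowest homogeneous part $g_e$. Then $s^{-e}\psi^*g$ is congruent to $g_e(1,v,G)\ne0$ modulo $(s,u)$. So, for small $a$ and $b$,
\[|g(\psi(y_{a,b}))|=a^e\,\|g_e(1,v,G)\|,\]
which does not depend on $b$. Every analytic domain containing the origin is a neighbourhood of it. Hence no neighbourhood of the origin in the image is a finite union of sets, each containing the origin and embedded by the norms of finitely many analytic functions.

\num{5.6} {\em General skeleta are stable neither under unions nor under images.} Choose an increasing sequence $(r_i)_{i\ge1}$ in $\Delta$ tending to $1$, and units $a_i\in k^\circ$ with distinct reductions. For $r\in[r_i,r_{i+1}]$, let $x_r\in\DD^2$ be the Gauss point, in the coordinates $(T_1,T_2-a_i)$, of polyradius
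\[\big(r,\ \max(r_i/r,\,r/r_{i+1})\big).\]
The definitions agree at the endpoints, where $x_{r_i}=\eta_{(r_i,1)}$. Put $x_1=\eta_{(1,1)}$.

Let $h=\sum h_e(T_2)T_1^e$ have norm $1$, and let $e$ be minimal with $\|h_e\|=1$. Then $|h_e(a_i)|=1$ for large $i$. So $|h(x_r)|=r^e$ for $r$ close to $1$. Thus every non-zero function has a continuous, piecewise monomial norm on $P=\{x_r\}_{r_1\le r\le1}$, with finitely many pieces. By \cite{D}, Lemma 4.4, $P$ is a skeleton. So is $P'=\{\eta_{(r,1)}\}_{r_1\le r\le1}$.

The union $P\cup P'$ is a chain of infinitely many circles converging to $x_1$, so it is not a skeleton. It is the image of the compact skeleton $P\sqcup P'$ under $\DD^2\sqcup\DD^2\to\DD^2$. In particular $P$ is not accessible. This confirms the suggestion in \cite{DT} that the direct image theorem might fail for general skeleta.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{B1} {\sc V. Berkovich}, {\em Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. {\bf 33}, AMS, 1990.
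\bibitem{B2} {\sc V. Berkovich}, {\em \'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES {\bf 78} (1993), 5--161.
\bibitem{BG} {\sc R. Bieri and J. R. J. Groves}, {\em The geometry of the set of characters induced by valuations}, J. reine angew. Math. {\bf 347} (1984), 168--195.
\bibitem{BGo} {\sc S. Bosch and U. G\"ortz}, {\em Coherent modules and their descent on relative rigid spaces}, J. reine angew. Math. {\bf 495} (1998), 119--134.
\bibitem{BGR} {\sc S. Bosch, U. G\"untzer and R. Remmert}, {\em Non-Archimedean analysis}, Grundlehren {\bf 261}, Springer, 1984.
\bibitem{vdD} {\sc L. van den Dries}, {\em Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.
\bibitem{Ddim} {\sc A. Ducros}, {\em Variation de la dimension relative en g\'eom\'etrie analytique $p$-adique}, Compositio Math. {\bf 143} (2007), 1511--1532.
\bibitem{D} {\sc A. Ducros}, {\em Espaces de Berkovich, polytopes, squelettes et th\'eorie des mod\`eles}, Confluentes Math. {\bf 4} (2012); erratum, {\bf 5} (2013), no.~2, 47--48. Numbering as in arXiv:1203.6498.
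\bibitem{Dfam} {\sc A. Ducros}, {\em Families of Berkovich spaces}, Ast\'erisque {\bf 400} (2018).
\bibitem{DHLY} {\sc A. Ducros, E. Hrushovski, F. Loeser and J. Ye}, {\em Tropical functions on a skeleton}, J. \'Ec. polytech. Math. {\bf 11} (2024); arXiv:2210.04003.
\bibitem{DT} {\sc A. Ducros and A. Thuillier}, {\em Les squelettes accessibles d'un espace de Berkovich}, arXiv:2409.08755.
\bibitem{FF} {\sc M. Ferreira-Filoramo}, {\em Raynaud and Gruson's flattening techniques in Berkovich geometry}, arXiv:2611.28042.
\bibitem{GRW} {\sc W. Gubler, J. Rabinoff and A. Werner}, {\em Tropical skeletons}, Ann. Inst. Fourier {\bf 67} (2017); arXiv:1508.01179.
\bibitem{K} {\sc F.-V. Kuhlmann}, {\em Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. {\bf 362} (2010), 5697--5727.
\bibitem{P} {\sc J. Poineau}, {\em Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France {\bf 141} (2013), 267--297.
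\end{thebibliography}}
\end{document}
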